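\documentclass[prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Causality bounds on inter-universal entanglement and on its effects in the early universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two universes created from a double Euclidean instanton carry entangled perturbations, and it has been proposed that the resulting quasi thermal state is observable. We show that causality limits this entanglement. In Einstein gravity, a double instanton supported by any barotropic matter with $\rho+p>0$ and $0\le c_s^2\le w$ has a conformal length greater than $2\pi/\sqrt{1+3w}$. For $w=1$, the occupation number that the partner universe induces in the $n$-th harmonic of a graviton or a test scalar field is then smaller than $(e^{2\pi\sqrt{n^2-1}}-1)^{-1}$. Both bounds are optimal, and we obtain the optimal counterpart for the coupled scalar perturbations of the metric and a fluid of constant sound speed. In the model proposed by Robles-P\'erez, all the inhomogeneous modes of one universe, taken together, are within a trace distance $3.2\times10^{-5}$ of a pure state. For every causal equation of state that leads to de Sitter expansion, the late time spectrum of a massless field differs from the Bunch--Davies one by a fraction smaller than $1/[2(n^2-1)]$, which stays below cosmic variance after summing over all modes.
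\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An observer who holds one half of an entangled pure state sees a mixed state. A familiar example is the light produced by a parametric amplifier \cite{Walls},
\be\label{TMS}
|\Psi\rangle=\sqrt{1-e^{-2\theta}}\,\sum_{N=0}^\infty e^{-N\theta}\,|N\rangle_I|N\rangle_{II},
\ee
each of whose beams is thermal, with $(e^{2\theta}-1)^{-1}$ quanta on average. Whether the partner beam leaves a visible trace depends on the value of $\theta$. In the laboratory $\theta$ can be made small by increasing the power of the pump. If the two beams are replaced by two universes, the device that entangles them is a spacetime, which has to solve the Einstein equations. We ask here how small $\theta$ can be in that case.

Robles-P\'erez has argued that closed universes are created in pairs, joined by a double Euclidean instanton, and that the matter modes of each universe are left in a quasi thermal state \cite{RP,RPlong}. He imposed the vacuum of an invariant representation as the boundary condition, and obtained time dependent temperatures $T_n(t)$ and the ratio of amplitudes
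\be\label{RPratio}
\frac{\delta\phi_n^{th}}{\delta\phi_n^{I}}=\sqrt{\frac12\left(1+\frac{z^2}{(1+z^2)\left(1+\frac{m^2}{H^2z^2}\right)}\right)}
\ee
between the entangled and the disentangled states, where $z\sim1$ at horizon crossing. This is an effect of order unity. Related signatures have been found from prescribed entangled states \cite{Kanno} and from prescribed interactions between universes \cite{BD}.

The state need not be prescribed, because the path integral on the instanton determines it \cite{Laflamme}. Density matrices of this kind were constructed by Barvinsky and Kamenshchik \cite{BK}, and their general Gaussian theory was given by Barvinsky and Kolganov \cite{BKol}. In a model driven by the conformal anomaly, Barvinsky found a thermal correction that is exponentially small at the observable multipoles \cite{Barv}. Chen, Lin, Lin and Yeom \cite{Chen} applied the path integral to a pair of universes and reached a more optimistic conclusion. Their wormhole consists of two pieces of a four-sphere joined at a kink, and its length is a free parameter. For a short wormhole the power is enhanced by a factor $1.43$ at the harmonic $n\simeq29$. Smooth solutions supported by an axion are also known \cite{Myers,AHTVV}, and their stability, holographic entropy and one-loop determinant have been studied \cite{AHTVV,AG,IT}. Long wavelength departures from the Bunch--Davies state have recently been computed for wineglass wormholes \cite{LL,BGGP}, and a long inflation is known to hide such departures \cite{Khan}.

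The sizes of the effects found in these works depend on the chosen state, geometry or amount of inflation. We obtain bounds that depend on none of the parameters of the background. In Sec.~\ref{sec:length} we show that the speed of sound sets a minimal length for the double instanton. In Sec.~\ref{sec:state} we turn this into optimal lower bounds on $\theta$ for test fields, gravitons and scalar metric perturbations. In Sec.~\ref{sec:obs} we find the formula that replaces (\ref{RPratio}), bound the effect of the entanglement on any measurement, and bound the complete departure of the spectrum from the Bunch--Davies one. As in Refs.~\cite{RP,Chen}, the background is classical and the action of the inhomogeneous modes is quadratic. Within that framework the bounds are exact.

\section{Quantum cosmology and the length of the double instanton}\label{sec:length}

We set $\hbar=1$ and absorb a factor $8\pi G/3$ in the energy density $\rho$ and the pressure $p$, which include the cosmological constant. The Euclidean metric is $ds^2=a^2(\eta)(d\eta^2+d\Omega_3^2)$. With a prime for $d/d\eta$ and $h=a'/a$, the Einstein equations are
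\be\label{Fried}
h^2=1-a^2\rho,\qquad \rho'=-3h(\rho+p).
\ee
We assume that $\rho$ is a smooth function of $a$, and that for some constant $w$
\be\label{hyp}
\rho+p>0,\qquad 0\le c_s^2\equiv\frac{dp}{d\rho}\le w .
\ee
The speed of sound may vary along the instanton. We call the matter causal if (\ref{hyp}) holds with $w=1$. A cosmological constant plus any mixture of separately conserved causal fluids is causal, because the total $c_s^2$ is the average of the individual ones with weights $\rho_i+p_i$. The model of Ref.~\cite{RP} is a scalar field with momentum $K$ on a flat potential. It has the same geometry as the axion wormhole of Refs.~\cite{Myers,AHTVV}, with
\be\label{model}
\rho=H^2+\frac{K^2}{a^6},\qquad c_s^2=1,\qquad 0<\kappa\equiv K^2H^4<\frac4{27}.
\ee

Let $0<a_-<a_+$ be consecutive simple zeros of $1-a^2\rho$, between which this function is positive. The solution of (\ref{Fried}) oscillates between them with some period $L$, and it is even about the neck, $a(0)=a_-$. The double instanton is the segment $|\eta|\le L/2$. At each end $a=a_+$ and $h=0$, and an expanding Lorentzian universe is attached there. Since $\rho\ge\rho(a_+)>0$ on the instanton, $|h|<1$.

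It is convenient to introduce $R=\frac32a^2(\rho+p)>0$. Differentiating (\ref{Fried}) gives
\be\label{Req}
R=h'+1-h^2,\qquad R'=-(1+3c_s^2)\,hR .
\ee
In particular, $R$ is a decreasing function of $a$. Let $q=1+3w$. On the interval $0\le\eta\le L/2$ we have $h\ge0$, and so
\be\label{Lien}
h''+(q-2)hh'+qh(1-h^2)=R'+qhR=3(w-c_s^2)\,hR\ge0 .
\ee
We multiply by $h$ and integrate over this interval. The function $h$ vanishes at both ends, so the term $h^2h'$ drops out, and an integration by parts leaves
\be
\int_0^{L/2}h'^2\,d\eta\le q\int_0^{L/2}h^2(1-h^2)\,d\eta<q\int_0^{L/2}h^2\,d\eta .
\ee
For a function that vanishes at both ends, Wirtinger's inequality states that the first integral is at least $(2\pi/L)^2\int h^2d\eta$. Therefore
\be\label{Lbound}
\boxed{\;L>\frac{2\pi}{\sqrt{1+3w}}\;}
\ee
and $L>\pi$ for all causal matter.

The constant cannot be improved. Take $\rho=H^2+Ca^{-3(1+w)}$ and increase $C$ until $a_-$ and $a_+$ merge into the Einstein static universe. We shall call this the static limit. Equation (\ref{Lien}) is then an equality and the amplitude of $h$ tends to zero, so $L$ tends to the period $2\pi/\sqrt q$ of the linearised equation $h''+qh=0$. This limiting period is familiar for radiation and for axions \cite{BK,IT}. Equation (\ref{Lbound}) shows that it is a lower bound for every amplitude and every equation of state that obeys (\ref{hyp}).

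A slowly rolling inflaton does not evade the causal bound. Let us add any number of real canonical scalar fields $\varphi$, with a potential whose Hessian satisfies $V_{\varphi\varphi}\ge-\mu^2$ along the solution. We consider a real instanton that is symmetric about the neck, with $a$ increasing towards the ends and with the fields at rest there, as a real Lorentzian continuation requires. Then $\xi=\varphi'$ vanishes at $\eta=0$ and at $\eta=L/2$, and the field equation reads $g\equiv a^{-2}(a^2\xi)'=a^2V_\varphi$. In the norm of square integrable functions on $[0,L/2]$,
\be
\|g\|^2=\int(a^2\xi)'\cdot V_\varphi\,d\eta=-\int a^2\,\xi\cdot V_{\varphi\varphi}\,\xi\,d\eta\le\mu^2a_+^2\|\xi\|^2 .
\ee
Because $a$ increases, $|\xi(\eta)|=a^{-2}|\int_0^\eta a^2g|\le\int_0^\eta|g|$. The operator $\int_0^\eta$ has norm $L/\pi$ on this interval, so $\|\xi\|\le(L/\pi)\|g\|$. There are thus two possibilities. Either the fields are constant, in which case $V$ is a cosmological constant and (\ref{Lbound}) applies, or
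\be\label{roll}
L\ge\frac{\pi}{\mu a_+}.
\ee
Hence $L\ge\pi$ still holds for a causal fluid together with scalars that satisfy $\mu^2\le a_+^{-2}=\rho(a_+)$. This allows tachyonic masses as large as the Hubble scale, well beyond the slow roll regime.

\section{Entanglement of the universes created in pairs}\label{sec:state}

We expand the perturbations in real harmonics of the three-sphere. Each amplitude $x$ has a Euclidean action of the form
\be\label{SE}
S_E=\frac12\int_{-L/2}^{L/2}M\left(x'^2+\Omega^2x^2\right)d\eta ,
\ee
where $M$ and $\Omega^2$ are even and periodic. For a minimally coupled test field with $m^2\ge0$,
\be\label{test}
M=a^2,\qquad \Omega^2=k^2+m^2a^2,\qquad k\equiv\sqrt{n^2-1},
\ee
and there are $d_n=n^2$ harmonics for each $n\ge2$. Gravitons obey (\ref{test}) with $m=0$, $n\ge3$ and $d_n=2(n^2-4)$ \cite{HH}.

The matter that supports the instanton is not a test field, because its perturbations mix with those of the metric. For a single irrotational barotropic fluid, such as the field in (\ref{model}), there is one physical scalar mode for each of the $n^2$ harmonics with $n\ge3$. We call these the acoustic modes. In Lorentzian conformal time $\tau$, with a dot for $d/d\tau$ and $\cH=\dot a/a$, the Bardeen potential obeys \cite{MFB}
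\be
\ddot\Phi+3(1+c_s^2)\cH\dot\Phi+\left[c_s^2k^2+2\dot\cH+(1+3c_s^2)(\cH^2-1)\right]\Phi=0 .
\ee
We continue to the instanton by $d/d\tau\to i\,d/d\eta$, $\cH\to ih$, and set $x=a^2\Phi$. The terms in $h'$ cancel, and we obtain
\be
x''+(3c_s^2-1)hx'=\left[c_s^2(n^2-4)-1+(1+3c_s^2)h^2\right]x .
\ee
By (\ref{Req}), this is the equation of motion of (\ref{SE}) with
\be\label{acoustic}
M=\frac1{a^2R},\qquad \Omega^2=c_s^2(n^2-4)-1+(1+3c_s^2)h^2 .
\ee
The symplectic form of the reduced theory is conserved, so it is a constant multiple of the Wronskian of (\ref{SE}). The constant is a positive multiple of $n^2-4$ \cite{GM}, and we absorb it in $x$. A different choice of real canonical variables at the two ends acts by a unitary operator in each universe, and does not affect the entanglement. The advantage of the variable $a^2\Phi$ is that $\Omega^2$ is manifestly positive for all $n\ge3$ if $c_s^2>1/5$. This is the classical stability condition of the Einstein static universe \cite{Harrison,BEMT}. We see that it makes the reduced action positive on the whole family of instantons, however thin the neck.

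Let us now take any mode with $M>0$ and $\Omega>0$. Its state is the path integral of $e^{-S_E}$ with the values $x_I$ and $x_{II}$ fixed at the two ends. The equations of motion are
\be\label{sys}
x'=\Pi/M,\qquad \Pi'=M\Omega^2x .
\ee
The matrix that propagates $(x,\Pi)$ across the instanton has unit determinant. Its entries are positive, because so are the coefficients in (\ref{sys}), and its diagonal entries are equal by the reflection symmetry. It can therefore be written as
\be\label{mono}
\begin{pmatrix}\cosh\theta&\gamma^{-1}\sinh\theta\\ \gamma\sinh\theta&\cosh\theta\end{pmatrix},\qquad\theta,\gamma>0 .
\ee
The action on the classical solution is the boundary term $\frac12[x\Pi]$, and the Gaussian integral gives
\be
\Psi(x_I,x_{II})\propto\exp\left\{-\frac{\gamma}{2\sinh\theta}\left[(x_I^2+x_{II}^2)\cosh\theta-2x_Ix_{II}\right]\right\}.
\ee
By Mehler's formula this is precisely the state (\ref{TMS}), where $|N\rangle$ are the number states built on the vacuum $\langle x|0\rangle\propto e^{-\gamma x^2/2}$. This step is standard \cite{Laflamme,BKol,Chen}. The state of one universe is
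\be\label{rho}
\hat\varrho=\bigotimes_{\rm modes}\left(1-e^{-2\theta_n}\right)\sum_Ne^{-2N\theta_n}|N\rangle\langle N| .
\ee

It has the quasi thermal form proposed in Ref.~\cite{RP}, with $T_n^{-1}=2\theta_n$. These temperatures, however, are constant. After their creation the two universes follow separate Schr\"odinger equations, and this evolution preserves the eigenvalues of $\hat\varrho$. The $T_n(t)$ of Ref.~\cite{RP} are defined by a time dependent Bogolyubov transformation that mixes the operators of the two universes, so they do not measure the entanglement between two fixed subsystems.

We can bound $\theta$ without solving (\ref{sys}). Consider the solution that starts from $(x,\Pi)=(1,\gamma)$ at $\eta=-L/2$. Both components remain positive, and after one period both have been multiplied by $e^\theta$. The inequality of the arithmetic and geometric means gives
\be
(\ln x\Pi)'=\frac{\Pi}{Mx}+\frac{M\Omega^2x}{\Pi}\ge2\Omega .
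\ee
For a bound in the other direction, let $Z=M\Omega$ and $Q=Zx^2+\Pi^2/Z$. Since $Q^2=(Zx^2-\Pi^2/Z)^2+(2x\Pi)^2$, the Cauchy--Schwarz inequality gives
\be
Q'=\frac{Z'}{Z}\left(Zx^2-\frac{\Pi^2}Z\right)+4\Omega\,x\Pi\le Q\sqrt{4\Omega^2+(Z'/Z)^2}.
\ee
Both $\ln x\Pi$ and $\ln Q$ increase by $2\theta$ in one period, and hence
\be\label{sandwich}
\int_{-L/2}^{L/2}\Omega\,d\eta\;\le\;\theta\;\le\;\int_{-L/2}^{L/2}\sqrt{\Omega^2+\left(\frac{Z'}{2Z}\right)^2}\,d\eta .
\ee
For massless test fields and gravitons $Z'/2Z=h$ and $|h|<1$, so
\be\label{planck}
\sqrt{n^2-1}\,L\le\theta_n\le nL .
\ee
Thus the exponents are those of a Planck distribution with frequencies $n$ and inverse temperature $2L$, up to a relative correction smaller than $1/n^2$.

Combining (\ref{sandwich}) with (\ref{Lbound}), we arrive at our main result. For gravitons and for test fields of any mass,
\be\label{main1}
\boxed{\;\theta_n>2\pi\sqrt{\frac{n^2-1}{1+3w}}\;}
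\ee
and for the acoustic modes of a fluid with $1/5<w_0\le c_s^2\le w$,
\be\label{main2}
\boxed{\;\theta_n>2\pi\sqrt{\frac{w_0(n^2-4)-1}{1+3w}}\;}
\ee
For causal matter (\ref{main1}) reads $\theta_n>\pi\sqrt{n^2-1}$. By (\ref{roll}), this remains true, possibly with equality, in the presence of the rolling scalars of Sec.~\ref{sec:length}. For the model (\ref{model}), Eq.~(\ref{main2}) reads $\theta_n>\pi\sqrt{n^2-5}$.

In the static limit of a fluid with constant $c_s^2=w$, both $h$ and $Z'/Z$ tend uniformly to zero. The two sides of (\ref{sandwich}) then coincide, and (\ref{Lbound}) is saturated. Hence (\ref{main1}) with $m=0$ and (\ref{main2}) with $w_0=w$ are optimal for every $n$. An instanton that runs through $j$ periods has the exponents $j\theta_n$, and it is less entangled still.

\section{Observable effects of the partner universe}\label{sec:obs}

The state (\ref{rho}) differs from the Bunch--Davies state in two ways. It is mixed, which is the effect of the entanglement, and its vacuum $|0\rangle$ depends on the shape of the instanton. The second effect does not require a partner. A Gaussian $e^{-\Gamma x^2/2}$ evolves in Euclidean time with $\Gamma=\Pi/x$, where $(x,\Pi)$ solves (\ref{sys}). Taking the positive solution used above, we see that $|0\rangle$ is also the state of a single universe that tunnels from $a_-$ to $a_+$, starting from the pure state with $\Gamma=\Pi(0)/x(0)$. It is therefore the natural disentangled state with which to compare.

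The covariance matrix of each mode in (\ref{rho}) is $\coth\theta_n$ times that of $|0\rangle$, and a linear evolution preserves this factor. For the state prepared by the instanton, (\ref{RPratio}) is thus replaced at all times by
\be\label{ratio}
\frac{\delta\phi_n^{\rm pair}}{\delta\phi_n^{\rm single}}=\sqrt{\coth\theta_n},\qquad
0<\coth\theta_n-1<\frac{2}{e^{2\pi\sqrt{n^2-1}}-1},
\ee
where the upper bound applies to test fields and gravitons with causal matter. The excess of power is below $3.8\times10^{-5}$ for $n=2$ and below $3.9\times10^{-8}$ for $n=3$. At $n=29$ it is below $2\times10^{-79}$, to be compared with the value $0.43$ of Ref.~\cite{Chen}. The reason for the difference is that the wormhole used in that example has $L\simeq0.03$. By (\ref{Lbound}), a barotropic fluid can support a smooth instanton of that length only if its speed of sound exceeds one hundred times the speed of light somewhere.

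No other observable does much better. Since $\hat\varrho$ is diagonal in the number basis, its trace distance from the vacuum of all the modes is
\be
D\equiv\tfrac12\big\|\hat\varrho-|0\rangle\langle0|\big\|_1=1-\prod_{\rm modes}\left(1-e^{-2\theta_n}\right)\le\sum_{\rm modes}e^{-2\theta_n}.
\ee
For the acoustic modes and the gravitons of the model (\ref{model}), and for all allowed values of $K$ and $H$, we obtain
\be\label{D}
D<\sum_{n\ge3}\left[n^2e^{-2\pi\sqrt{n^2-5}}+2(n^2-4)\,e^{-2\pi\sqrt{n^2-1}}\right]<3.2\times10^{-5}.
\ee
Indeed, the first terms of the two series are $9e^{-4\pi}<3.14\times10^{-5}$ and $10e^{-2\pi\sqrt8}<1.92\times10^{-7}$, and the ratio of consecutive terms is below $2.4\,e^{-2\pi}<0.005$. In the same way, for any causal matter the gravitons contribute less than $2\times10^{-7}$ to $D$, and each test scalar less than $7.6\times10^{-5}$. The probability of any outcome of any measurement differs by at most $D$ between the two states, and $D$ cannot grow under any later quantum evolution of our universe \cite{NC}. This includes reheating and non-linear evolution. Projecting onto the states invariant under the isometries of the three-sphere can only reduce $D$, because the projector commutes with $\hat\varrho$ and preserves $|0\rangle$.

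It remains to see whether the shape of the instanton could be observed, even though the entanglement cannot. Let us consider a massless test field or a graviton, and assume that (\ref{hyp}) continues to hold for $a>a_+$, with $\rho\to H^2>0$ as $a\to\infty$. On the Lorentzian branch, which starts at $\tau=0$,
\be
\cH^2+1=a^2\rho,\qquad \dot\cH=\cH^2+1-R .
\ee
Since $h'(L/2)<0$, we have $R\le R(a_+)<1$ there. Thus $a\to\infty$ at a finite conformal time $\tau_\infty$, with $\cH/a\to H$, and $R$ decreases to zero by (\ref{Req}). The variables
\be
v=\frac{a\dot x}{k},\qquad \dot v=-kax-\cH v
\ee
satisfy $[v,\dot v]=i$ and
\be\label{veq}
\ddot v+\omega^2v=0,\qquad\omega^2=n^2-R .
\ee
The frequency increases monotonically from $\omega_+=\sqrt{n^2-R(a_+)}$ to $n$. At late times $x\to-Hv/k$, so the frozen power $\cP_n=\langle x^2\rangle$ is given by
\be
F_n\equiv\frac{\cP_n}{\cP_n^{BD}}=2n\,\langle v^2\rangle_{\tau_\infty},\qquad \cP_n^{BD}=\frac{H^2}{2n(n^2-1)},
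\ee
where $\cP_n^{BD}$ is the Bunch--Davies spectrum of closed de Sitter space.

At $\tau=0$ the state $|0\rangle$ is the ground state of an oscillator $v$ of frequency $\omega_0=k^2a_+^2/\gamma$. To locate $\omega_0$ we return to the positive Euclidean solution. The functions $\Gamma=\Pi/x$ and $r=k^2a^2/\Gamma-h$ are periodic, take the values $\gamma$ and $\omega_0$ at the ends, and satisfy
\be\label{ricc}
\Gamma'=k^2a^2-\frac{\Gamma^2}{a^2},\qquad r'=n^2-R-r^2 .
\ee
At the maximum of $\Gamma$ we have $\Gamma=ka^2\le ka_+^2$. At the maximum of $r$ we have $r^2=n^2-R\le\omega_+^2$. It follows that
\be\label{om0}
k\le\omega_0\le\omega_+ .
\ee

Now let $X=\omega\langle v^2\rangle$ and $Y=\langle\dot v^2\rangle/\omega$ in the state that evolves from $|0\rangle$. The uncertainty relation $XY\ge1/4$ allows us to write $X+Y=\cosh\sigma$, with $\sigma\ge0$ and $|X-Y|\le\sinh\sigma$. From (\ref{veq}),
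\be
\frac{d}{d\tau}(X+Y)=\frac{\dot\omega}{\omega}\,(X-Y),
\ee
so $|\dot\sigma|\le\dot\omega/\omega$ wherever $\sigma>0$. Initially $\sigma=\ln(\omega_+/\omega_0)$. Therefore, by (\ref{om0}), $\sigma(\tau_\infty)\le\ln(n/\omega_0)\le\ln(n/k)$. Since $e^{-\sigma}\le2X\le e^\sigma$, restoring the factor $\coth\theta_n$ gives
\be\label{Fb}
\frac kn\,\coth\theta_n\le F_n\le\frac nk\,\coth\theta_n .
\ee
The left-hand side exceeds $(1+k^{-2})^{-1/2}>1-1/(2k^2)$. The right-hand side is smaller than $1+1/(2k^2)$ precisely when $\sinh\theta_n>2kn$. For causal matter this condition holds, because $\sinh\theta_n>(\pi k)^3/6>5k^3$ and $k^2>n$. Hence
\be\label{main3}
\boxed{\;\left|\frac{\cP_n}{\cP_n^{BD}}-1\right|<\frac1{2(n^2-1)}\;}
\ee
This includes the entanglement, the shape of the instanton and the whole pre-inflationary evolution, even an arbitrarily long stay near the static universe.

An ideal observer who knew $H$ and measured the frozen field on the entire three-sphere would have $d_n$ independent Gaussian amplitudes at each level. They determine $\cP_n$ with a relative variance $2/d_n$. The total signal to noise ratio of the departure from the Bunch--Davies spectrum therefore obeys
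\be\label{SN}
\left(\frac SN\right)^2=\sum_n\frac{d_n}{2}(F_n-1)^2<\sum_n\frac{d_n}{8(n^2-1)^2}=
\begin{cases}\dfrac{\pi^2}{96}+\dfrac1{128}<\dfrac19&\text{(massless scalar)},\\[3mm]
\dfrac{45}{64}-\dfrac{\pi^2}{16}<0.09&\text{(gravitons)}.\end{cases}
\ee
Here we have used $\sum_{n\ge2}(n^2-1)^{-1}=\frac34$ and $\sum_{n\ge2}(n^2-1)^{-2}=\frac{\pi^2}{12}-\frac{11}{16}$. For either field the complete signal is less than one third of a standard deviation. Every mode has been counted, so the conclusion does not depend on which of them are inside the present horizon.

We finish with two cases in which the residual signal can be found explicitly. The first is the model (\ref{model}) with a thin neck, $\kappa\to0$, at fixed $n\ge3$. Here $R=3\kappa/(Ha)^4\le3$. By (\ref{ricc}), $r'>0$ wherever $r=0$, so the periodic function $r$ is positive, and at its minimum $r^2\ge n^2-3$. The difference $\delta=r-n$ is bounded and obeys $\delta'=-R-(n+r)\delta$. Measuring $\eta$ now from the end of the instanton, on the periodically extended background,
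\be
\delta(\eta)=-\int_{-\infty}^\eta ds\,R(s)\exp\left[-\int_s^\eta(n+r)\right].
\ee
From $|h|<1$ we have $R(s)\le R(a_+)e^{4|s|}$, while $n+r>5$. Thus $\delta=O(\kappa)$ on bounded intervals, where also $Ha\to1/\cosh\eta$. Dominated convergence then gives
\be
\omega_0-n=-3\kappa\int_{-\infty}^0e^{2ns}\cosh^4s\,ds+o(\kappa)=-\tfrac32n\kappa S_++o(\kappa),
\ee
where
\be
S_\pm=\frac3{8n^2}\pm\frac1{2(n^2-1)}+\frac1{8(n^2-4)} .
\ee
On the Lorentzian branch the vacuum is $e^{-Gv^2/2}$, with $\dot G=i(\omega^2-G^2)$, $G(0)=\omega_0$ and $\langle v^2\rangle=1/(2\,{\rm Re}\,G)$. To leading order $R=3\kappa\cos^4\tau$ and $\tau_\infty=\pi/2$. Linearising about $G=n$, we find, up to terms $o(\kappa)$,
\be
{\rm Re}\,G(\tau_\infty)-n=(-1)^n(\omega_0-n)-3\kappa\int_0^{\pi/2}\sin(2nu)\sin^4u\,du=-\tfrac32n\kappa S_- ,
\ee
because the last integral equals $\frac n2[S_--(-1)^nS_+]$. Moreover, $L\ge2\ln(a_+/a_-)$ and $(Ha_-)^4\sim\kappa$, so (\ref{planck}) gives $\coth\theta_n-1=O(\kappa^k)$, which is negligible at this order. Since $S_-=3/[2n^2(n^2-1)(n^2-4)]$, the result is
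\be\label{stiff}
F_n=1+\frac{9K^2H^4}{4n^2(n^2-1)(n^2-4)}+o(K^2H^4).
\ee

The second case is radiation, $\rho=H^2+C/a^4$ with $b=CH^2<1/4$, a background that is solvable in elliptic functions (see, for instance, Ref.~\cite{BT}). The variance $W=\langle v^2\rangle$ of a pure Gaussian state obeys Ermakov's equation, $2W\ddot W-\dot W^2+4\omega^2W^2=1$. Now $R=2C/a^2$ satisfies $\dot R^2=2R^3-4R^2+8bR$, and substitution shows that
\be
W=\frac{2k^2+R}{4k\sqrt{n^2k^2+b}}
\ee
is a solution, with $\dot W(0)=0$. On the instanton, $(1+W')/2W$ is then a periodic solution of the equation for $r$ in (\ref{ricc}). Periodic solutions correspond to the eigenvectors of (\ref{mono}), and take the values $\pm\omega_0$ at the ends. Hence $W(0)=1/(2\omega_0)$, and $W$ is the variance in the state $|0\rangle$. Letting $R\to0$, we obtain exactly
\be\label{rad}
F_n=\coth\theta_n\left[1+\frac{CH^2}{n^2(n^2-1)}\right]^{-1/2}.
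\ee
For small $b$ we have $(Ha_-)^2\sim b$ and $\coth\theta_n-1=O(b^{2k})$, so (\ref{rad}) is a suppression, whereas (\ref{stiff}) is an enhancement. For a thin neck, even the sign of the leading correction is set by the matter content and not by the entanglement.

\section{Conclusions}\label{sec:concl}

The double instanton leaves each universe in a quasi thermal state, as proposed in Ref.~\cite{RP}, but the Einstein equations limit its temperature. A strong entanglement of gravitons or test fields needs a short instanton, and with barotropic matter a short instanton needs superluminal sound. Equations (\ref{Lbound}), (\ref{main1}) and (\ref{main2}) express this with optimal constants. In the model of Ref.~\cite{RP}, the entanglement of the inhomogeneous modes changes no probability by more than $3.2\times10^{-5}$. For any causal equation of state that ends in de Sitter expansion, the whole imprint of the pair creation on the spectrum of gravitons or of a massless scalar is below cosmic variance.

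These results concern linear inhomogeneous perturbations in the state prepared by a real instanton of Einstein gravity. We have not addressed the entanglement of the homogeneous variables, nor whether this saddle dominates the gravitational path integral, which depends on the contour of integration \cite{necklace}. We have also not treated the coupled scalar perturbations of several fluids or of a rolling inflaton.

The hypotheses indicate where a larger signal could be sought: in complex saddles, modified gravitational equations, strongly tachyonic potentials, or an interaction between the universes that persists after their creation. One possibility remains within the present framework. In the static limit, as $c_s^2$ decreases to $1/5$, the acoustic modes with $n=3$ reach their Jeans threshold and $\theta_3\to0$, while $\theta_4\to2\pi\sqrt{7/8}$. A fluid tuned in this way entangles the two universes strongly, but only in the lowest physical harmonic, which contributes to no multipole above the quadrupole.

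\end{document}
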